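\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\F{\mathbf{F}}
\newcommand\E{\mathbf{E}}
\newcommand\Qf{\mathcal{Q}}
\newcommand\Cf{\mathcal{C}}
\newcommand\Df{\mathcal{D}}
\newcommand\Ff{\mathcal{F}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Polynomial configurations in the primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1,\dots,P_k\in\Z[x]$ vanish at $0$. L\^e and Wolf proved that every relatively dense set of primes contains a configuration $a+P_1(p-1),\dots,a+P_k(p-1)$ with $p$ prime, and likewise with $p+1$. Their argument starts from the Tao--Ziegler theorem on polynomial progressions in the primes and adds a joint pseudorandomness condition for two sieve majorants. We give a shorter proof that needs neither. Its inputs are the Bergelson--Leibman theorem, the Gowers uniformity of the primes and two standard sieve estimates.
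\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1996 Bergelson and Leibman \cite{bl} extended Szemer\'edi's theorem from arithmetic progressions to polynomial ones. Throughout, $P_1,\dots,P_k\in\Z[x]$ have zero constant term, and a \emph{configuration of step $r$} is a tuple $a+P_1(r),\dots,a+P_k(r)$ with $a\in\Z$.

\begin{theorem}[Bergelson--Leibman]\label{thm:bl}
Every set of integers of positive upper density contains a configuration of non-zero step.
\end{theorem}

Call a set $A$ of primes \emph{relatively dense} if $\limsup_{N\to\infty}|A\cap[N]|/\pi(N)>0$, where $[N]=\{1,\dots,N\}$. Building on the Green--Tao theorem \cite{gt1}, Tao and Ziegler \cite{tz1} carried Theorem \ref{thm:bl} over to such sets.

\begin{theorem}[Tao--Ziegler]\label{thm:tz}
Every relatively dense set of primes contains a configuration of non-zero step.
\end{theorem}

One can instead ask for primes in the step. Wooley and Ziegler \cite{wz}, and then Frantzikinakis, Host and Kra \cite{fhk}, proved Theorem \ref{thm:bl} with step $p-1$, and with step $p+1$, for a prime $p$. L\^e and Wolf \cite{lw} obtained both refinements at once. Their result is the subject of this paper.

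\begin{theorem}[L\^e--Wolf]\label{thm:main}
Every relatively dense set of primes contains a configuration of step $p-1$ for some prime $p$, and a configuration of step $p+1$ for some prime $p$.
\end{theorem}

The proof in \cite{lw}, the only one we know of, has two layers. The first is a counting version of Theorem \ref{thm:tz}, which is quoted. Its original proof and the later treatments in \cite{tz2,tz3,lmpp} all pass through averaged local Gowers norms and a generalized von Neumann theorem for them. The second layer introduces another sieve majorant, for the step, and verifies a joint ``extra condition'' on the two majorants by reworking the sieve computation of \cite{tz1}. Subsequent work on shifted prime steps concerns linear configurations in higher dimensions \cite{ll} or density bounds for special families of polynomials \cite{kmtt}, and does not yield Theorem \ref{thm:main}.

We replace both layers, using two observations. First, the correlations of the usual majorant $\nu$ are known for each individual tuple of shifts. They can therefore be averaged against any weight that does not concentrate in residue classes, and for the prime weights this is just an upper bound sieve. No joint condition is needed. Second, the Cauchy--Schwarz argument which removes the prime weight also shows that $\nu-1$ is orthogonal to any product of \emph{two} polynomial dual functions. Approximations to dual functions in $L^2$ then remain valid in $L^2(\nu)$. For bounded functions, a short spectral argument approximates polynomial dual functions in $L^2$ by linear ones, for which a dense model is easy to construct. This reproves Theorem \ref{thm:tz} without averaged local Gowers norms.

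Several components are borrowed. The comparison of prime steps with integer steps is from \cite{fhk}. The induction in Section \ref{sec:general} is a condensed form of those in \cite{tz1,lw}, and Lemma \ref{lem:average} adapts an argument given for uniform weights in \cite[Section 3]{tz2}. Lemma \ref{lem:model} combines the duality proof of the dense model theorem \cite{gowers,rttv}, bounded test functions as in \cite{zhao}, and the clearing of denominators in \cite{tz1}. Lemma \ref{lem:approx} is a finitary relative of the reduction of polynomial ergodic averages to linear ones \cite{hk,leibman}. The last step is the densification of Conlon, Fox and Zhao \cite{cfz}, which was applied to polynomial patterns in \cite{tz2,tz3}. We prove all of these statements in full.

Section \ref{sec:prelim} fixes notation and records the sieve estimates. Section \ref{sec:overview} derives Theorem \ref{thm:main} from Propositions \ref{prop:orth} and \ref{prop:model}. After an example in Section \ref{sec:toy}, the first proposition is proved in Sections \ref{sec:corr} and \ref{sec:general}, and the second in Section \ref{sec:model}. In Section \ref{sec:remarks} we note that $p$ may be taken to be of polylogarithmic size.

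\section{Preliminaries}\label{sec:prelim}

We may assume that $k\geq2$ and that the $P_i$ are distinct. Let $d$ be their largest degree. Fix a relatively dense set $A$ of primes and a sign $\xi\in\{1,-1\}$. We seek a configuration of step $p-\xi$.

Let $N'$ tend to infinity along a sequence on which $|A\cap[N']|\gg N'/\log N'$. Let $w\leq\frac1{10}\log\log\log N'$ tend to infinity sufficiently slowly, and put $W=\prod_{p<w}p$ and $N=\lfloor 2N'/W\rfloor$. Some $b\in[W]$ coprime to $W$ satisfies
\begin{equation}\label{eq:b}
|\{x:\sqrt N<x\leq N/2,\ Wx+b\in A\}|\gg\frac{W}{\phi(W)}\frac{N}{\log N}.
\end{equation}
We identify $X=\Z/N\Z$ with $[N]$, write $\E$ for an average and $\int$ for the average over $X$, and set $T^hf(x)=f(x+h)$. Functions are real-valued, and norms and inner products refer to $\int$. We always take $N$ large. Implied constants and $o(1)$ terms may depend on fixed quantities, but are uniform over all functions and polynomials obeying the stated bounds.

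Both of our inductions rest on the PET scheme of \cite{bl}, in the following form. Let $\Qf$ be a non-empty finite list of polynomials in $m$ over a commutative ring, with all constants, including $0$, given degree $0$. To make a \emph{move}, choose $v\in\Qf$ of least degree and two ring elements $h,h'$. Delete each $q\in\Qf$ for which $q-v$ is constant, and replace every other $q$ by the two polynomials $(q-v)(m+h)$ and $(q-v)(m+h')$.

\begin{lemma}\label{lem:pet}
There is a bound $t(l,d)$ for the number of consecutive moves that can be made from a list of at most $l$ polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\tau_e$ count the distinct leading coefficients of the members of degree $e$. A move with $\deg v=e$ lowers $\tau_e$ and preserves $\tau_{e'}$ for $e'>e$. Thus $(\tau_d,\dots,\tau_0)$ decreases lexicographically, and after $i$ moves its entries are at most $2^il$. The sequences of vectors with these two properties form a finitely branching tree with no infinite path. By K\H{o}nig's lemma the tree is finite.
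\end{proof}

Put
\[ n=2^{t(k,d+1)}k,\qquad J=(2n+1)2^{n+t(2n,d)}. \]
We shall never need to correlate more than $J$ shifts of the following majorant.

\begin{theorem}[Enveloping sieve]\label{thm:nu}
There are $\eta>0$ and $C\geq J$, depending only on $J$, and a function $\nu:X\to[1/2,\infty)$ with the following properties. If $\sqrt N<x\leq N$ and $Wx+b$ is prime, then $\nu(x)\geq\eta\frac{\phi(W)}W\log N$. If $l\leq J$ and $|h_1|,\dots,|h_l|\leq\sqrt N$, then $\int\prod_jT^{h_j}\nu\ll(\log N)^C$. If moreover $\Delta=\prod_{i<j}(h_i-h_j)\neq0$, then
\begin{equation}\label{eq:corr}
\int\prod_{j=1}^lT^{h_j}\nu=1+o(1)+O\bigg(\exp\Big(C\sum_{p\geq w,\ p\mid\Delta}\frac1p\Big)-1\bigg).
\end{equation}
\end{theorem}

Here $\nu=(1+\nu_0)/2$, where $\nu_0$ is the smoothed Goldston--Y{\i}ld{\i}r{\i}m weight. The estimates for $\nu_0$ are stated at the start of \cite[Section 3]{tz2} (see also \cite[Corollary 10.5]{tz1}), and pass to $\nu$ on expanding the product. In particular $\int\nu=1+o(1)$. Since $\nu\geq1/2$, we have $1\leq2\nu$ and $|\nu-1|\leq\nu$.

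\begin{theorem}[Upper bound sieve]\label{thm:sieve}
Let $B\subset\Z^r$ be a product of intervals of $L$ integers each. For each prime $\ell\leq L^{1/4}$, let $Z_\ell\subset\F_\ell^r$ have density $\rho_\ell\leq\min(K/\ell,1/2)$. Then the number of $y\in B$ with $y\bmod\ell\notin Z_\ell$ for all these $\ell$ is $O_{r,K}\big(L^r\prod_\ell(1-\rho_\ell)\big)$.
\end{theorem}

This is Selberg's sieve \cite[Chapters 3 and 4]{hr}. It applies because each residue class modulo $e\leq L^{1/2}$ contains $(1+O_r(e/L))(L/e)^r$ points of $B$.

Finally, fix $0<\theta<1/(2d)$ and let the range of the step be any integer $M$ with
\begin{equation}\label{eq:M}
(\log N)^{5C}\leq M\leq N^\theta.
\end{equation}
Note that $W=M^{o(1)}$.

\section{Overview of the proof}\label{sec:overview}

The polynomials $Q_i(m)=P_i(Wm)/W$ have integer coefficients of size $O(W^{d-1})$, and their pairwise differences are non-constant. For $\alpha:\Z\to\R$ supported on $[M]$, write
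\[ \Lambda_\alpha(f_1,\dots,f_k)=\E_{m\in[M]}\,\alpha(m)\int\prod_{i=1}^kT^{Q_i(m)}f_i,\qquad \Lambda=\Lambda_{1_{[M]}}. \]
We rely on two deep results. The first is the uniform version of Theorem \ref{thm:bl}, as in \cite[Theorem 3.2]{tz1}.

\begin{theorem}[Uniform Bergelson--Leibman theorem]\label{thm:ubl}
For each fixed $\delta>0$ there is $c(\delta)>0$ such that $\Lambda(g,\dots,g)\geq c(\delta)$ whenever $0\leq g\leq1$ and $\int g\geq\delta$.
\end{theorem}

We recall the standard deduction, to make clear that it covers the range \eqref{eq:M}. Write $P_i(x)=\sum_ec_{ie}x^e$. By the multidimensional theorem of \cite{bl}, for some $K=K(\delta)$ every subset of $[K]^d$ of density at least $\delta/4$ contains points $u$ and $u+(c_{i1}r,\dots,c_{id}r^d)$, $i\in[k]$, with $r\in[K]$. For a proportion at least $\delta/4$ of the pairs $(x,y)$ with $x\in X$ and $1\leq y\leq M/K$, this applies to the set of $u$ for which $x'=x+\sum_eu_eW^{e-1}y^e$ satisfies $g(x')\geq\delta/2$. It gives $g(x'+Q_i(ry))\geq\delta/2$ for all $i$, and each pair $(x',ry)$ arises at most $K^{d+1}$ times.

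The second result concerns the weight
\[ \lambda(m)=\begin{cases}\frac{\phi(W)}W\log(Wm+\xi)&\text{if $m\in[M]$ and $Wm+\xi$ is prime,}\\0&\text{otherwise.}\end{cases} \]
For $h\in\Z^s$, put $\alpha_h(m)=\prod_{\omega\in\{0,1\}^s}\alpha(m+\omega\cdot h)$.

\begin{theorem}[Green--Tao, Green--Tao--Ziegler]\label{thm:gtz}
If $\alpha=\lambda-1_{[M]}$ and $s\geq1$ is fixed, then
\[ M^{-s-1}\sum_{m\in\Z,\ h\in\Z^s}\alpha_h(m)=o(1). \]
\end{theorem}

This says that $\|\lambda-1\|_{U^s[M]}=o(1)$. It is \cite[Theorem 7.2]{gt2}, made unconditional by \cite{gt3,gtz}; see also \cite[Theorem 2.2]{fhk}. For $\xi=-1$ one uses the residue $W-1$ and shifts $m$ by one.

\begin{definition}\label{def:dual}
A \emph{dual function} is a function
\[ D=\E_{m\in[M]}\prod_{j=1}^lT^{q_j(m)}f_j, \]
where $l\leq n$, $|f_j|\leq2\nu$, and the $q_j\in\Z[m]$ are distinct and non-constant, with degree at most $d$ and coefficients of absolute value at most $W^d$.
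\end{definition}

The two parts of our first proposition have a common proof.

\begin{proposition}\label{prop:orth}
\textup{(i)} If $|f_1|,\dots,|f_k|\leq\nu$, then $\Lambda_\lambda(f_1,\dots,f_k)=\Lambda(f_1,\dots,f_k)+o(1)$.

\textup{(ii)} If $D$ and $D'$ are dual functions, then $\int(\nu-1)DD'=o(1)$.
\end{proposition}

Part (ii) serves to prove the second proposition.

\begin{proposition}\label{prop:model}
If $0\leq f\leq\nu$, then there is $g:X\to[0,1]$ such that $\int g=\int f+o(1)$ and $\Lambda(g,\dots,g)=\Lambda(f,\dots,f)+o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:orth} and \ref{prop:model}]
Let $f$ be $\eta\frac{\phi(W)}W\log N$ times the indicator function of the set in \eqref{eq:b}. Then $0\leq f\leq\nu$ and $\int f\gg1$. The two propositions and Theorem \ref{thm:ubl} give
\[ \Lambda_\lambda(f,\dots,f)=\Lambda(f,\dots,f)+o(1)=\Lambda(g,\dots,g)+o(1)\gg1. \]
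The number of pairs $(x,m)\in X\times[M]$ contributing to the left-hand side is therefore
\begin{equation}\label{eq:count}
\gg\Big(\frac W{\phi(W)}\Big)^{k+1}\frac{NM}{(\log N)^k\log M}.
\end{equation}
For such a pair $p=Wm+\xi$ is prime. Since $|Q_i(m)|\leq\sqrt N$ and $f$ is supported on $(\sqrt N,N/2]$, we can lift $x$ to an integer for which every $x+Q_i(m)$ lies in that interval. Then $a=Wx+b$ satisfies $a+P_i(p-\xi)\in A$ for all $i$. By \eqref{eq:M} and \eqref{eq:count}, the number of primes $p$ that occur tends to infinity.
\end{proof}

\begin{remark}
A reader who grants \cite[Theorem 2.3]{tz1}, as is done in \cite{lw}, already knows that $\Lambda(f,\dots,f)\gg1$, and may omit part (ii) and all of Section \ref{sec:model}.
\end{remark}

\section{A toy example}\label{sec:toy}

To see what Proposition \ref{prop:orth}(i) requires, take $E=\E_{m\in[M]}\alpha(m)\int f_1\,T^mf_2$, with $\alpha=\lambda-1_{[M]}$. Cauchy--Schwarz removes $f_1$ and gives
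\[ E^2\ll M^{-2}\sum_{m,h_1}\alpha(m)\alpha(m+h_1)\int\nu\cdot T^mf_2\cdot T^{m+h_1}f_2. \]
After a shift by $-m$, neither copy of $f_2$ depends on $m$. A second application removes both:
\[ E^4\ll M^{-3}\sum_{m,h_1,h_2}\alpha_h(m)\int\nu\cdot T^{h_1}\nu\cdot T^{-m}\nu\cdot T^{-m-h_2}\nu. \]
Theorem \ref{thm:gtz} applies once the integral is replaced by $1$. By \eqref{eq:corr}, the error in doing so is governed by the primes $p\geq w$ that divide
\[ \Delta=h_1h_2\,m(m+h_1)(m+h_2)(m+h_1+h_2). \]
Each costs about $1/p$. If $p\mid\Delta$ has probability $O(1/p)$ under the weight $|\alpha_h(m)|$, the total cost is about $\sum_{p\geq w}p^{-2}=o(1)$. So we need only an upper bound for this weight in residue classes, and may lose a constant factor in it. The next section makes this precise.

\section{Averaging the correlation estimate}\label{sec:corr}

\begin{definition}
Let $r$ be fixed. A measure $\sigma\geq0$ on $\Z^r\cap[-M,M]^r$ is \emph{spread} if, for every prime $p\in[w,M^{1/4}]$, each coset of $p\Z^r$ has measure $O(p^{-r})$.
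\end{definition}

A spread measure has total mass $O(1)$. The uniform probability measure on a box in $[-M,M]^r$ with sides at least $M^{1/4}$ is spread. We need one further example.

\begin{lemma}\label{lem:spread}
If $|\alpha|\leq1_{[M]}+\lambda$ and $s$ is fixed, then $\sigma(m,h)=M^{-s-1}|\alpha_h(m)|$ is spread.
\end{lemma}

\begin{proof}
The points of a coset of $p\Z^{s+1}$ in $[-M,M]^{s+1}$ have the form $y_0+py$, with $y$ in a cube of side $L\asymp M/p$. Mertens' theorem gives $\lambda\ll\log M/\log w$. On expanding $\prod_\omega(1+\lambda(m+\omega\cdot h))$, it suffices to show for each $\Omega\subset\{0,1\}^s$ that the numbers $W(m+\omega\cdot h)+\xi$, $\omega\in\Omega$, are all prime for only
\[ O\big(L^{s+1}(\log w/\log M)^{|\Omega|}\big) \]
values of $y$. Discard the $O(L^{s+1/4})$ values for which one of these primes is at most $L^{1/4}$. Modulo any prime $\ell\in[w,L^{1/4}]$ other than $p$, the remaining values avoid $|\Omega|$ pairwise non-parallel affine hyperplanes. Their union has density $|\Omega|/\ell+O(\ell^{-2})$, so Theorem \ref{thm:sieve} and Mertens' theorem give the bound.
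\end{proof}

\begin{lemma}\label{lem:average}
Let $\sigma$ be spread on $\Z^r$. Let $q_1,\dots,q_l$, with $l\leq J$, be distinct polynomials in $r$ variables, of total degree at most $d$ and with integer coefficients of size $O(W^{O(1)})$. Let each $f_j$ be $\nu$ or $\nu-1$. Put $\kappa=1$ if every $f_j$ is $\nu$, and $\kappa=0$ otherwise. Then
\[ \sum_y\sigma(y)\bigg|\int\prod_{j=1}^lT^{q_j(y)}f_j-\kappa\bigg|=o(1). \]
\end{lemma}

\begin{proof}
By expanding the factors $\nu-1$, we may assume that every $f_j$ is $\nu$. By \eqref{eq:M}, all the shifts have size at most $\sqrt N$. Let $\gamma$ be a non-zero coefficient of $\Delta=\prod_{i<j}(q_i-q_j)$, and let $\mathcal S$ be the set of primes in $[w,M^{1/4}]$ not dividing $\gamma$. A non-zero polynomial of bounded degree has $O(p^{r-1})$ zeros in $\F_p^r$, so
\begin{equation}\label{eq:div}
\sigma\{y:p\mid\Delta(y)\}\ll1/p\qquad(p\in\mathcal S).
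\end{equation}
Since $|\gamma|\leq W^{O(1)}$, the set $\mathcal S$ contains a prime $p\gg M^{1/4}$. Hence the $y$ with $\Delta(y)=0$ contribute $O(M^{-1/4}(\log N)^C)=o(1)$.

If $\Delta(y)\neq0$, then $\Delta(y)$ has $O(1)$ prime factors above $M^{1/4}$. Also $\gamma$ has $O(w/\log w)$ prime factors $p\geq w$. So the primes outside $\mathcal S$ contribute $o(1)$ to the sum in \eqref{eq:corr}. For the set $\mathcal S_y$ of primes in $\mathcal S$ dividing $\Delta(y)$, telescoping and Mertens' theorem give
\[ \exp\Big(C\sum_{p\in\mathcal S_y}\frac1p\Big)-1\leq\sum_{p\in\mathcal S_y}(e^{C/p}-1)\prod_{p'<p}e^{C/p'}\ll\sum_{p\in\mathcal S_y}\frac{(\log p)^C}p. \]
By \eqref{eq:div}, the sum of this against $\sigma$ is $O\big(\sum_{p\geq w}(\log p)^C/p^2\big)=o(1)$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
Take $\alpha=\lambda-1_{[M]}$ for part (i) and $\alpha=1_{[M]}$ for part (ii). A \emph{system} is a finite set $\Qf\subset\Z[m,h_1,\dots,h_s]$ in which each $q$ is labelled \emph{active} or \emph{passive} and carries a function $f_q$ with $|f_q|\leq\nu$. Passive polynomials must carry $\nu$ or $\nu-1$. The \emph{value} of the system is
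\[ E=M^{-s-1}\sum_{m,h}\alpha_h(m)\int\prod_{q\in\Qf}T^{q(m,h)}f_q, \]
where $h$ runs over the integer points of $(-M,M)^s$, outside which $\alpha_h$ vanishes.

In both parts we must show that a certain system has value $o(1)$. In (i) it has $s=0$ and consists of the active polynomials $Q_1,\dots,Q_k$. In (ii) it has $s=1$. It consists of the passive polynomial $0$, carrying $\nu-1$, and the active polynomials $q_j(m)$ and $q_j'(m+h_1)$ coming from $D$ and $D'$, carrying $f_j/2$ and $f_j'/2$.

Suppose that a system has an active polynomial. Choose one of least degree in $m$ and subtract it from every member of $\Qf$, which does not alter $E$. Let $\Cf$ be the set of members that are now independent of $m$, and put $\rho_h=\prod_{q\in\Cf}T^{q(h)}\nu$. Cauchy--Schwarz in $x$ and $h$ gives
\begin{equation}\label{eq:cs}
E^2\leq\bigg(M^{-s}\sum_h\int\rho_h\bigg)\bigg(M^{-s}\sum_h\int\rho_h\Big(\frac1M\sum_m\alpha_h(m)\prod_{q\in\Qf\setminus\Cf}T^{q(m,h)}f_q\Big)^2\bigg).
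\end{equation}
Expand the square, calling the two variables $m$ and $m+h_{s+1}$. The second factor is then exactly the value $E'$ of a new system. In it each $q\in\Cf$ is passive and carries $\nu$, while each $q\notin\Cf$ gives rise to $q(m,h)$ and $q(m+h_{s+1},h)$, both with the label and function of $q$. These polynomials are distinct, because the shifted copies differ from one another and are the only ones involving $h_{s+1}$.

The active polynomials have undergone a move over the ring $\Z[h_1,h_2,\dots]$. By Lemma \ref{lem:pet}, none is left after at most $t(2n,d)$ steps. Every system along the way has at most $J$ members, of total degree at most $d$ and with coefficients $O(W^d)$. Lemma \ref{lem:average} for the uniform measure shows that the first factor in \eqref{eq:cs} is $O(1)$, so $E^2\ll E'$ at each step. It remains to treat the final system. By Lemmas \ref{lem:spread} and \ref{lem:average}, its value is
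\[ \kappa M^{-s-1}\sum_{m,h}\alpha_h(m)+o(1). \]

In (i) this is $o(1)$ by Theorem \ref{thm:gtz}. In (ii) we have $\kappa=0$, because every system contains a passive $q_*$, carrying $\nu-1$, such that $q_*-q$ depends on $m$ for all active $q$. Indeed, this holds at the start with $q_*=0$. If it holds before a step, then $q_*\notin\Cf$, so $q_*$ keeps its function. Moreover $q_*(m,h)-q(m+h_{s+1},h)$ depends on $m$ for active $q$, as one sees by setting $h_{s+1}=0$.
\end{proof}

\section{The dense model}\label{sec:model}

Call a dual function \emph{linear} if its polynomials have the form $c_jm$ and its functions are bounded by $1$ in absolute value. Let $\Ff$ be the convex hull of the linear dual functions. This is a compact symmetric set of functions $X\to[-1,1]$, and it contains the constant $1$. We first find a model for $f$ as tested against $\Ff$.

\begin{lemma}\label{lem:model}
If $0\leq f\leq\nu$, then there is $g:X\to[0,1]$ with $\max_{\psi\in\Ff}|\int(f-g)\psi|=o(1)$.
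\end{lemma}

\begin{proof}
Write $\psi_+=\max(\psi,0)$. By the minimax theorem,
\[ \min_{0\leq g\leq1}\max_{\psi\in\Ff}\int(f-g)\psi=\max_{\psi\in\Ff}\Big(\int f\psi-\int\psi_+\Big)\leq\max_{\psi\in\Ff}\int(\nu-1)\psi_+. \]
The function $\max(t,0)$ is a uniform limit of polynomials on $[-1,1]$, and $\int|\nu-1|=O(1)$. So it is enough to prove that $I=\int(\nu-1)D_1\cdots D_K$ is $o(1)$ for fixed $K$ and linear dual functions $D_i$.

Adding factors equal to $1$ if necessary, write $D_i=\E_{m_i\in[M]}\prod_{j=1}^nT^{c_{ij}m_i}u_{ij}$, with $|u_{ij}|\leq1$ and $0<|c_{ij}|\leq W^d$. Put $c=\prod_{i,j}c_{ij}$ and $L=\lfloor\sqrt M\rfloor$. For $y\in[L]^n$, substitute
\[ x\mapsto x+c(y_1+\dots+y_n),\qquad m_i\mapsto m_i-\sum_{j=1}^n\frac c{c_{ij}}y_j. \]
Each $m_i$ is shifted by $o(M)$, so the resulting error in $I$ is $o(1)$. After the substitution the argument of $u_{ij}$ does not involve $y_j$. Average over $y$ and apply Cauchy--Schwarz $n$ times, at the $j$th step duplicating $y_j$ and discarding $u_{1j},\dots,u_{Kj}$. This is the usual box norm inequality \cite[Appendix B]{gt2}, and it gives
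\[ |I|^{2^n}\leq\E_{y^{(0)},y^{(1)}\in[L]^n}\int\prod_{\omega\in\{0,1\}^n}T^{c(y_1^{(\omega_1)}+\dots+y_n^{(\omega_n)})}(\nu-1)+o(1). \]
The right-hand side is $o(1)$ by Lemma \ref{lem:average}. Note that it involves only $2^n\leq J$ shifts, however large $K$ is.
\end{proof}

The next lemma makes no reference to $\nu$.

\begin{lemma}\label{lem:approx}
For each fixed $\eps>0$ there is a constant $C_\eps$ with the following property. If $i\in[k]$ and $D=\E_{m\in[M]}\prod_{j\neq i}T^{Q_j(m)-Q_i(m)}u_j$ with $|u_j|\leq1$, then $\|D-C_\eps\psi\|_2\leq\eps$ for some $\psi\in\Ff$.
\end{lemma}

Call a list $\Qf=(q_0,\dots,q_l)$ in $\Z[m]$ \emph{rooted} if, for all $j\geq1$, we have $\deg q_j\leq\deg q_0$ and $q_j-q_0$ is non-constant. Call it \emph{linear} if all these differences have degree $1$. Let $\Df(\Qf)$ be the set of functions $\E_{m\in[M]}\prod_{j\geq1}T^{q_j(m)-q_0(m)}u_j$ with $|u_j|\leq1$. The lemma will follow by iterating a single step.

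\begin{claim}\label{claim:step}
Let $\Qf=(q_0,\dots,q_l)$ be rooted and not linear, let $D\in\Df(\Qf)$, and let $H\leq\sqrt M$ be an integer that is large in terms of $l$. Then $\|D-2^HD'\|_2\ll_lH^{-1/8}$ for some convex combination $D'$ of members of sets $\Df(\Qf')$, where each $\Qf'$ is rooted and arises from $\Qf$ by a move with $h,h'\in[H]$.
\end{claim}

\begin{proof}
Among the $v\in\Qf$ that maximize $\deg(q_0-v)$, choose one of least degree. Every member of degree less than $\deg q_0$ is a maximizer, so $v$ has least degree in all of $\Qf$. Put $r_j=q_j-v$. Then $\deg r_0\geq2$, and $\deg r_j\leq\deg r_0$ because $r_j=r_0+(q_j-q_0)$.

Let $\Qf_{h,h'}$ be the result of the move with data $v,h,h'$, with $r_0(m+h)$ listed first. It is rooted unless $r_j(m+h')-r_0(m+h)$ is constant for some $j\geq0$. As $\deg r_0\geq2$, this happens for at most one $h$ once $j$ and $h'$ are given. So all but $O_l(H)$ pairs $(h,h')\in[H]^2$ are \emph{good}, meaning that $\Qf_{h,h'}$ and $\Qf_{h',h}$ are both rooted.

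Define operators on functions $z:X\to\R$ by
\[ U_mz=T^{r_0(m)}z\prod_{\substack{j\geq1\\ r_j\text{ non-constant}}}T^{r_j(m)}u_j,\qquad S=\frac1{H^2}\sum_{(h,h')\text{ good}}\E_{m\in[M]}U_{m+h}^*U_{m+h'}. \]
Both $U_m$ and $U_m^*$ are contractions on $L^2$ and on $L^\infty$. Hence so is $S$, which is also self-adjoint. If $|z|\leq1$, then $\E_mU_{m+h}^*U_{m+h'}z$ belongs to $\Df(\Qf_{h,h'})$, so $Sz$ is a convex combination of the required kind.

Now let $\|z\|_2\leq1$. We have $\langle z,D\rangle=\langle\E_mU_mz,u\rangle$, where $u$ is the product of the $T^{r_j}u_j$ with $r_j$ constant. Shifting $m$ by $h\in[H]$ changes this by $O(H/M)$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:vdc}
\langle z,D\rangle^2\leq\E_{m\in[M]}\big\|\E_{h\in[H]}U_{m+h}z\big\|_2^2+O(H/M)=\langle z,Sz\rangle+O_l(1/H).
\end{equation}
We apply this to $z=(1-S^2)^HD$. The eigenvalues $t$ of $S$ lie in $[-1,1]$, where
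\[ (1-t^2)^{2H}\leq(1-t^2)^H\leq1\qquad\text{and}\qquad|t|(1-t^2)^{2H}\leq H^{-1/2}. \]
Therefore $\|z\|_2^2\leq\langle z,D\rangle\leq1$ and $\langle z,Sz\rangle\leq H^{-1/2}$, and \eqref{eq:vdc} yields $\|z\|_2^4\ll_lH^{-1/2}$. Finally, the binomial theorem gives $D-z=Sz'$ with $\|z'\|_\infty\leq2^H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
The list $\Qf$ of the polynomials $Q_j(m)+m^{d+1}$, with the $i$th placed first, is rooted, and $D\in\Df(\Qf)$. Apply Claim \ref{claim:step} to $D$ with parameter $H_1$. Then apply it with parameter $H_2$ to each resulting term whose list is not linear, and so on. By Lemma \ref{lem:pet}, all lists are linear after $t=t(k,d+1)$ rounds. Round $e$ introduces an $L^2$ error of $O(2^{H_1+\dots+H_{e-1}}H_e^{-1/8})$. Choose $H_1,\dots,H_t$ in turn, independently of $N$, to make each error at most $\eps/t$.

The final lists have at most $n$ members, with coefficients $O_\eps(W^{d-1})=o(W^d)$. After absorbing constant shifts into the functions and merging factors of equal slope, each term is a linear dual function. Since $\Ff$ is convex and contains $0$, we may take $C_\eps=2^{H_1+\dots+H_t}$.
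\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Suppose that $|u|\leq2\nu$ and that $F$ is a linear combination of dual functions whose coefficients have absolute sum $O(1)$. By Cauchy--Schwarz and Proposition \ref{prop:orth}(ii),
\begin{equation}\label{eq:key}
\Big(\int uF\Big)^2\leq4\int\nu\int\nu F^2\leq5\|F\|_2^2+o(1).
\end{equation}

Take $g$ from Lemma \ref{lem:model}. As $1\in\Ff$, we have $\int g=\int f+o(1)$. Both $g$ and $|f-g|$ are at most $2\nu$. By telescoping, it suffices to show that $\Lambda(f_1,\dots,f_k)=o(1)$ whenever $f_i=f-g$ for some $i$ and $|f_j|\leq2\nu$ for all $j$. For each $j$ we have
\[ \Lambda(f_1,\dots,f_k)=\int f_jD_j,\qquad\text{where }D_j=\E_{m\in[M]}\prod_{e\neq j}T^{Q_e(m)-Q_j(m)}f_e \]
is a dual function. We induct on the number of $j\neq i$ with $\|f_j\|_\infty>1$.

If there are none, fix $\eps>0$ and apply Lemma \ref{lem:approx} to $D_i$. Lemma \ref{lem:model} and \eqref{eq:key} give
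\[ \Big|\int(f-g)D_i\Big|\leq C_\eps\Big|\int(f-g)\psi\Big|+\Big|\int(f-g)(D_i-C_\eps\psi)\Big|\leq3\eps+o(1). \]
Since $\eps$ is arbitrary, this settles the base case.

Otherwise choose $j\neq i$ with $\|f_j\|_\infty>1$. The induction hypothesis, with $f_j$ replaced by the sign of $D_j$, shows that $\int|D_j|=o(1)$. Let $G$ be obtained from $D_j$ by replacing every $f_e$ with $\nu$, so that $|D_j|\ll G$. Lemma \ref{lem:average} shows that $\int G$ and $\int G^2$ are both $1+o(1)$, whence $\|G-1\|_2=o(1)$. Thus
\[ \|D_j\|_2^2\ll\int|D_j|G\ll\int|D_j|+\int G\,|G-1|=o(1), \]
and \eqref{eq:key} gives $\int f_jD_j=o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

When $M$ is a power of $N$, the lower bound \eqref{eq:count} is the one reached in \cite[Section 3]{lw}. The argument there averages a majorant over $[M]$, and so needs $M$ to exceed a power of its sieve level, which is itself a power of $N$. Here $\nu$ is only ever averaged over $X$, and we may take $M=\lceil(\log N)^{5C}\rceil$. The configurations found in Section \ref{sec:overview} then have $a\geq\sqrt N$ and $p\leq WM+1$, which proves the following.

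\begin{proposition}\label{prop:narrow}
There is a constant $L$, depending only on $k$ and $d$, such that every relatively dense set of primes contains configurations $a+P_1(p-1),\dots,a+P_k(p-1)$ in which the prime $p$ is arbitrarily large and $p\leq(\log a)^L$. This also holds with step $p+1$.
\end{proposition}

For unrestricted steps, a polylogarithmic bound was proved in \cite{tz2}, and the exponent was made independent of the density in \cite{tz3} by means of concatenation theorems. That case follows from Proposition \ref{prop:model} and Theorem \ref{thm:ubl} alone. Theorems \ref{thm:sieve} and \ref{thm:gtz} are needed only to make the step a shifted prime.

\begin{thebibliography}{99}

\bibitem{bl} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{cfz} D. Conlon, J. Fox and Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

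\bibitem{fhk} N. Frantzikinakis, B. Host and B. Kra, \emph{The polynomial multidimensional Szemer\'edi theorem along shifted primes}, Israel J. Math. \textbf{194} (2013), 331--348.

\bibitem{gowers} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{gt1} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{gt2} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem{gt3} B. Green and T. Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. \textbf{175} (2012), 541--566.

\bibitem{gtz} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

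\bibitem{hr} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{hk} B. Host and B. Kra, \emph{Convergence of polynomial ergodic averages}, Israel J. Math. \textbf{149} (2005), 1--19.

\bibitem{kmtt} B. Krause, H. Mousavi, T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for sets lacking polynomial progressions with shifted prime difference}, arXiv:2608.19525.

\bibitem{ll} A. Le and T. H. L\^e, \emph{Multidimensional configurations in the primes with shifted prime steps}, arXiv:1903.08715.

\bibitem{lw} T. H. L\^e and J. Wolf, \emph{Polynomial configurations in the primes}, Int. Math. Res. Not. IMRN (2014), 6448--6473; arXiv:1210.4659.

\bibitem{leibman} A. Leibman, \emph{Convergence of multiple ergodic averages along polynomials of several variables}, Israel J. Math. \textbf{146} (2005), 303--315.

\bibitem{lmpp} A. Lott, \'A. Magyar, G. Petridis and J. Pintz, \emph{Polynomial configurations in dense subsets of the prime lattice}, arXiv:2504.14424.

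\bibitem{rttv} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 76--85.

\bibitem{tz1} T. Tao and T. Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. \textbf{201} (2008), 213--305; erratum, \textbf{210} (2013), 403--404.

\bibitem{tz2} T. Tao and T. Ziegler, \emph{Narrow progressions in the primes}, in: Analytic Number Theory, Springer, 2015, 357--379; arXiv:1409.1327.

\bibitem{tz3} T. Tao and T. Ziegler, \emph{Polynomial patterns in the primes}, Forum Math. Pi \textbf{6} (2018), e1.

\bibitem{wz} T. Wooley and T. Ziegler, \emph{Multiple recurrence and convergence along the primes}, Amer. J. Math. \textbf{134} (2012), 1705--1732.

\bibitem{zhao} Y. Zhao, \emph{An arithmetic transference proof of a relative Szemer\'edi theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 255--261.

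\end{thebibliography}

\end{document}
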